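\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ra}{\rightarrow}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\BB{\mathbb B}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fh{\mathfrak h}
\def\fq{\mathfrak q}\def\fz{\mathfrak z}\def\fc{\mathfrak c}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{Uniform asymptotics for moment map flows on affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

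\begin{document}

\begin{abstract}
For a linear action of a complex reductive group $G$ on an affine space $V$ with respect to a character, Hoskins showed that the Morse stratification of the norm square of the moment map is Hesselink's stratification. Thus algebra determines the critical subset on which each flow line ends. We show that it determines the entire flow line up to a uniformly bounded error. The lift of the flow to $G$ stays within a fixed distance of a product of boundedly many 1-parameter subgroups, evaluated at truncated iterated logarithms of the time, and bounded elements of $G$. One constant serves for all initial points, all real characters and all times. In particular, the flows of two invariant Hermitian inner products remain a uniformly bounded distance apart. Finally, for a degenerating family of initial points, we compute the critical subsets visited by the flow, and the time spent at each, from Hesselink's stratification.
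\end{abstract}

\maketitle

\section{Introduction}

Let $G=K_\CC$ be a complex reductive group acting linearly on a complex vector space $V$, with $K$ acting unitarily. A character $\rho$ of $G$ and an invariant inner product on the Lie algebra of $K$ give rise to two stratifications of $V$. Hesselink's stratification \cite{hesselink} sorts points by their adapted 1-parameter subgroups (1-PSs) in the sense of Kempf \cite{kempf}. The Morse stratification sorts them by their limits under the negative gradient flow of $|\mu|^2$, where $\mu$ is the moment map shifted by $\rho$. Hoskins \cite{hoskins} proves that the two coincide, which is the affine counterpart of a theorem of Kirwan \cite{kirwan} and Ness \cite{ness}. Paradan and Ressayre \cite{pr} treat further non-compact spaces.

The flow line through $v$ has the form $g_v(t)\cdot v$ for a path $g_v$ in $G$, and the comparison has since been sharpened by studying this path in the symmetric space $K\backslash G$. For unstable $v$, its direction at infinity is the adapted 1-PS; see Chen and Sun \cite{cs} and also \cite{grs,hs}. For quiver representations, Haiden, Katzarkov, Kontsevich and Pandit \cite{hkkp} found the lower order terms, which are multiples of $\log t$, $\log\log t$ and so on. Ib\'a\~nez N\'u\~nez \cite{ibanez} conjectured that for any reductive group these terms are given by his iterated balanced filtration, and Lam \cite{lam} recently proved this. Thus for each fixed $v$, the path $g_v(t)$ is known up to a bounded error as $t\to\infty$.

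An expansion of this kind cannot be uniform in $v$. A point close to a higher stratum follows the flow in that stratum for an arbitrarily long time before turning away, and this can happen repeatedly (cf.\ Example \ref{example}). Similar transitions occur on the logarithmic time scales and when the character approaches a wall. In this paper we ask whether the whole flow, including these transitions, has an algebraic description.

We prove that it does. Let us allow the character to be real, denote it by $\sigma$, and write $g_{v,\sigma}$ for the lifted flow and $d$ for the distance in $K\backslash G$. Our main result, Theorem \ref{main}, provides paths
\[ a_{v,\sigma}(t)=b_0\,e^{\theta_1(t)\lambda_1}\,b_1\cdots e^{\theta_k(t)\lambda_k}\,b_k
\qquad\text{such that}\qquad
\sup_{v,\ \sigma,\ t\geq0}\ d\big(g_{v,\sigma}(t),a_{v,\sigma}(t)\big)<\infty. \]
Here $k$ is bounded, the $\lambda_j$ come from a fixed finite set of 1-PSs, and the $b_j$ lie in a fixed compact subset of $G$. Each $\theta_j$ is a composite of boundedly many of the maps $ct$, $\min(t,c)$, $\max(t-c,0)$ and $\log(1+t)$. The elements $b_j$ and the constants $c$ are obtained from $(v,\sigma)$ by a finite recursion through slices at critical points, and they are definable in the real exponential field. The same paths work for every invariant Hermitian inner product on $V$. The theorem of Hoskins implies that the strata do not depend on this inner product, and we see that, up to a uniformly bounded error, neither does the flow.

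Next we give a form of the equality of the two stratifications for families (Theorem \ref{arcs}). To an arc $v(s)$ in $V$ we attach Hesselink indices $\beta_0,\dots,\beta_r$ and rational numbers $\tau_0,\dots,\tau_{r-1}$, by repeatedly modifying the arc with the 1-PS adapted to its special point. As $s\to0$, the moment map along the flow line of $v(s)$ stays near $K\cdot\beta_0$ for a time asymptotic to $\tau_0\log(1/s)$, then near $K\cdot\beta_1$ for a time asymptotic to $\tau_1\log(1/s)$, and so on. The case of a constant arc is the theorem of Hoskins, which we use in this part. The modifications are a version of Langton's semistable reduction \cite{langton}, extended to $\Theta$-stratifications in \cite{ahlh}. For quivers, flow lines between critical subsets are studied by Wilkin \cite{wilkin}, and a non-archimedean limit of the K\"ahler geometry is discussed in \cite{hkkp2}.

The proof takes from \cite{cs,lam} the idea of comparing the flow with the flow of a stabiliser on a slice. It takes from \cite{hkkp} the use of $\log t$ as a new time variable and of solutions up to integrable errors. The obstacle to uniformity is that, outside the null cone of the slice, the error made in passing to the linear model is not integrable. We therefore carry out the induction for a class of non-quadratic potentials, and reduce to the slice in such a way that the error is controlled by the energy which the reduced flow dissipates. Our constants come from compactness and are not effective. We do not revisit the identification in \cite{lam} of the terms which survive as $t\to\infty$ for fixed $v$.

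The paper is organised as follows. In $\S$\ref{sec flow} we describe the flows, prove a comparison lemma and define the approximating paths. In $\S$\ref{sec main} we state and prove the uniform comparison. In $\S$\ref{sec arcs} we treat degenerating families and give an example.

\section{The moment map flow}\label{sec flow}

As the flow only involves the identity component of $G$, we take $G$ to be connected. We write $\fg=\fk\oplus\fp$ with $\fp=i\fk$, and let $\fz$ be the space of central elements of $\fp$. We fix a $K$-invariant inner product $(-,-)$ on $\fp$ and extend it to $\fg$ so that $\fk\perp\fp$ and multiplication by $i$ is an isometry. For $\xi\in\fp$, the operator $\ad_\xi$ is then self-adjoint and interchanges $\fk$ and $\fp$. A 1-PS $\lambda$ with $\lambda(S^1)\subset K$ is identified with the element of $\fp$ for which $\lambda(e^t)=e^{t\lambda}$. Each $\sigma\in\fz$ defines a homomorphism $\ell_\sigma:G\ra\RR$ with $\ell_\sigma(e^Z)=(\sigma,Z)$, and a character $\rho$ corresponds to the $\sigma$ with $\ell_\sigma=\log|\rho|$.

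Let $\langle-,-\rangle$ be the real part of the Hermitian inner product on $V$. We define $m:V\ra\fp$ by $(m(v),\xi)=\langle\xi v,v\rangle$, so that the shifted moment map is $\mu=m-\sigma$. The negative gradient flow of $\frac14|\mu|^2$ is $g_{v,\sigma}(t)v$, where $g=g_{v,\sigma}$ solves
\[ \dot g g^{-1}=\sigma-m(gv),\qquad g(0)=1. \]

We give $K\backslash G$ the metric for which $Kg(t)$ has speed $|(\dot gg^{-1})_\fp|$. It is a Hadamard manifold with geodesics $s\mapsto Ke^{s\zeta}g$, where $\zeta\in\fp$. We write $d(g,g')$ for the distance from $Kg$ to $Kg'$. This is invariant under right multiplication, and a subset of $G$ is bounded for $d$ if and only if it is relatively compact. The letters $c$ and $C$ in estimates denote positive constants which may change from line to line.

\subsection{More general potentials}

\begin{defn}
A set $\Psi$ of smooth $K$-invariant functions on $V$ is \emph{admissible} if there are constants $c,C_2,C_3,\dots>0$ such that every $\psi\in\Psi$ satisfies $\psi(0)=0$, $d\psi_0=0$ and, everywhere on $V$,
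\[ D^2\psi(u,u)\geq c|u|^2,\qquad |D^k\psi|\leq C_k\quad(k\geq2). \]
We call $\psi$ \emph{Hermitian} if it is half the norm square of a $K$-invariant Hermitian inner product.
\end{defn}

For a $K$-invariant function $\psi$, define the $K$-equivariant map $m_\psi:V\ra\fp$ by $(m_\psi(x),Z)=d\psi_x(Zx)$ for $Z\in\fg$. Thus $m_\psi=m$ when $\psi=\frac12|\cdot|^2$. Let $\cL\psi_x(u)=D^2\psi_x(u,u)+D^2\psi_x(iu,iu)$ be the Levi form. For $\zeta\in\fp$, the function $z\mapsto\psi(e^{z\zeta}x)$ on $\CC$ depends only on the real part of $z$. Taking its Laplacian gives, for admissible $\psi$,
\begin{equation}\label{convex}
\frac{d^2}{ds^2}\psi(e^{s\zeta}x)=\cL\psi_{e^{s\zeta}x}(e^{s\zeta}\zeta x)\geq c|e^{s\zeta}\zeta x|^2.
\end{equation}

For $\alpha\in\{0,\frac12\}$ we let $g^\psi_{v,\sigma}$ denote the solution with initial value $1$ of
\begin{equation}\label{flow}
\dot gg^{-1}=\sigma-m_\psi(e^{\alpha t}gv).
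\end{equation}
Unless we say otherwise, $\alpha=0$. \emph{Whenever $\alpha=\frac12$, we only consider $\sigma=0$ and Hermitian $\psi$.} In that case the solution is $g(e^t-1)$, where $g$ is the solution for $\alpha=0$; it is the flow in logarithmic time.

Let $\alpha=0$, and put $x=gv$ and $\eta=m_\psi(x)-\sigma$. Then $\dot x=-\eta x$, and (\ref{convex}) gives $\frac{d}{dt}|\eta|^2=-2\cL\psi_x(\eta x)$. Hence
\begin{equation}\label{energy}
|\eta|\text{ is non-increasing}\qquad\text{and}\qquad\int_0^\infty|\eta x|^2\,dt\leq C|\eta(0)|^2.
\end{equation}
In particular, the solutions exist for all $t\geq0$. Moreover, if $\psi_r(x):=r^{-2}\psi(rx)$, then
\begin{equation}\label{scale}
g^\psi_{v,\sigma}(t)=g^{\psi_r}_{v/r,\,\sigma/r^2}(r^2t).
\end{equation}
If $\Psi$ is admissible, then so is $\{\psi_r:\psi\in\Psi,\ 0<r\leq1\}$.

\subsection{Approximate solutions}

The next lemma refines the familiar fact that the gradient flow of a convex function does not increase distances. The point is that an error which factors through the infinitesimal action only needs to be square integrable.

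\begin{lemma}\label{compare}
Let $\Psi$ be admissible, $\psi\in\Psi$, and let $g$ be any solution of (\ref{flow}). Let $y:[0,T]\ra G$ be a $C^1$ path, and put $X=e^{\alpha t}yv$ and $\epsilon=(\dot yy^{-1})_\fp+m_\psi(X)-\sigma$. Suppose that $A,B\geq 0$ and
\[ |(\epsilon(t),\zeta)|\leq A(t)\,|\zeta X(t)|+B(t)\,|\zeta|\qquad\text{for all }\zeta\in\fp. \]
Then, with $C$ depending only on $\Psi$ and the action,
\[ d(g(T),y(T))\leq1+d(g(0),y(0))+\int_0^T(CA^2+B)\,dt. \]
If $\epsilon=0$, then $d(g(t),y(t))$ is non-increasing.
\end{lemma}
\begin{proof}
At a time when $D=d(g,y)>0$, write $Kg=Ke^{D\zeta}y$ with $|\zeta|=1$ and put $\varphi(s)=\psi(e^{s\zeta}X)$. By the first variation formula,
\[ \dot D=\big[(\sigma,\zeta)-\varphi'(D)\big]-\big[(\sigma,\zeta)-\varphi'(0)+(\epsilon,\zeta)\big]=-\int_0^D\varphi''(s)\,ds-(\epsilon,\zeta). \]
By (\ref{convex}) we have $\varphi''\geq0$, which proves the last statement, and $\varphi''\geq c|\zeta X|^2$ on $[0,1]$. So whenever $D\geq1$ we have $\dot D\leq-c|\zeta X|^2+A|\zeta X|+B\leq A^2/4c+B$.
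\end{proof}

In particular, the flow can be restarted from an approximate position: if $b\in G$ and $x=e^{\alpha T}bv$, then
\begin{equation}\label{restart}
d\big(g^\psi_{v,\sigma}(T+t),\,g^\psi_{x,\sigma}(t)\,b\big)\leq d\big(g^\psi_{v,\sigma}(T),b\big)\qquad\text{for all }t\geq0.
\end{equation}

\subsection{Elementary paths}

By \emph{definable} we mean definable, with real parameters, in the structure $(\RR,+,\cdot,\exp)$. This structure is o-minimal by \cite{wilkie}.

\begin{defn}
Let $P$ be a definable set. A \emph{clock} on $P$ is a function $\theta:P\times[0,\infty)\ra[0,\infty)$ obtained from the function $t$ by finitely many of the operations
\[ \theta\mapsto c\,\theta,\qquad\theta\mapsto\min(\theta,c),\qquad\theta\mapsto\max(\theta-c,0),\qquad\theta\mapsto\log(1+\theta), \]
where each $c:P\ra[0,\infty)$ is definable. A family of paths $a_p:[0,\infty)\ra G$ indexed by $p\in P$ is \emph{elementary} if $P$ is a finite disjoint union of definable sets, on each of which
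\[ a_p(t)=b_0(p)\,e^{\theta_1(p,t)\lambda_1}\,b_1(p)\cdots e^{\theta_k(p,t)\lambda_k}\,b_k(p) \]
for fixed 1-PSs $\lambda_j\in\fp$, clocks $\theta_j$ and bounded definable maps $b_j$ to $G$.
\end{defn}

Elementary families are definable and are continuous in $t$. They are preserved by products, by definable changes of the parameter and by substituting a clock for $t$. Every $\xi\in\fp$ is a non-negative combination of commuting 1-PSs, so $e^{t\xi}$ is elementary. Likewise $e^{t\sigma}$ is an elementary family on $\fz$.

If $a$ and $a'$ are elementary and $T:P\ra[0,\infty]$ is definable, then their \emph{concatenation at time $T$} is the elementary family
\[ a'_p\big(\max(t-T,0)\big)\,a_p\big(\min(t,T)\big), \]
which we read as $a_p(t)$ where $T=\infty$. Suppose that $a$ is within bounded distance of the flow of $v$ up to time $T$, and that $a'$ is within bounded distance of the flow of $e^{\alpha T}a(T)v$ up to time $T'$. Then by (\ref{restart}) the concatenation is within bounded distance of the flow of $v$ up to time $T+T'$.

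\section{A uniform comparison of the algebraic and symplectic descriptions}\label{sec main}

The main result of this paper is the following.

\begin{thm}\label{main}
Let $G=K_\CC$ act linearly on $V$, with $K$ acting unitarily, and fix an invariant inner product on $\fp$.
\begin{enumerate}
\item There are an elementary family $a$ on $V\times\fz$ and a constant $C$ such that
\[ d\big(g_{v,\sigma}(t),a_{v,\sigma}(t)\big)\leq C\qquad\text{for all }v\in V,\ \sigma\in\fz,\ t\geq0. \]
\item If $g'_{v,\sigma}$ is the flow defined by another $K$-invariant Hermitian inner product on $V$, then $d(g_{v,\sigma}(t),g'_{v,\sigma}(t))$ is bounded independently of $v$, $\sigma$ and $t$.
\end{enumerate}
\end{thm}

We shall prove a statement which is better suited to induction. Let $\BB=\{(v,\sigma)\in V\times\fz:|v|^2+|\sigma|\leq1\}$.

\begin{thm}\label{ind}
For every admissible $\Psi$, there are an elementary family $a$ on $\BB$ and a constant $C$ such that for all $\psi\in\Psi$, $(v,\sigma)\in\BB$ and $t\geq0$:
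\begin{enumerate}
\item $d(g^\psi_{v,\sigma}(t),a_{v,\sigma}(t))\leq C$;
\item $|a_{v,\sigma}(t)v|^2\leq C(|v|^2+|\sigma|)$;
\item $d(a_{v,0}(t),1)\leq C\log(2+t)$.
\end{enumerate}
\end{thm}

It is essential that $a$ does not depend on $\psi\in\Psi$. Theorem \ref{main} follows by taking $\Psi$ to consist of the two Hermitian potentials. These satisfy $\psi_r=\psi$ for every $r>0$, so (\ref{scale}) extends the result from $\BB$ to $V\times\fz$. In the same way we obtain
\begin{equation}\label{bounded}
|g_{v,\sigma}(t)v|^2\leq C(|v|^2+|\sigma|)\qquad\text{for all }v,\sigma,t.
\end{equation}
The rest of this section proves Theorem \ref{ind} by induction on $\dim V$, for all groups at once.

\subsection{The flow near a critical point}\label{sec crit}

Fix $\alpha$, an admissible set $\Psi$ and $\sigma_0\in\fz$, subject to our convention when $\alpha=\frac12$. For $\psi=\frac12|\cdot|^2$, the path $e^{\alpha t}g^\psi_{v,\sigma_0}(t)v$ is the negative gradient flow of the polynomial
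\[ f(x)=\tfrac14|m(x)-\sigma_0|^2-\tfrac\alpha2|x|^2. \]
Let $w$ be a critical point of $f$ and let $\beta=m(w)-\sigma_0$, so that $\beta w=\alpha w$. Let $K_H$ be the identity component of the stabiliser of $w$ in $K$, and let $H$ be its complexification. As $m$ is equivariant, $H$ is contained in the centraliser $G_\beta$ of $\beta$.

The subspace $\fg w$ is preserved by the self-adjoint operators $\beta$ and $\fh_\fp:=\fh\cap\fp$, and hence so is the slice $N=(\fg w)^\perp$. We decompose it into representations of $H$:
\[ N=N_-\oplus N_0\oplus N_+,\qquad N_0=N_0^H\oplus V'. \]
The first decomposition is by the sign of the eigenvalues of $\beta-\alpha$, and the second is orthogonal. For $n\in N$ we have $m(w+n)=m(w)+m(n)$ and $\alpha\langle w,n\rangle=\langle\beta w,n\rangle=0$. Therefore
\[ f(w+n)-f(w)=\tfrac12\langle(\beta-\alpha)n,n\rangle+\tfrac14|m(n)|^2, \]
and so we can fix $\varepsilon\in(0,1]$ such that
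\begin{equation}\label{exit}
f<f(w)\quad\text{on the sphere}\quad\Sigma_w:=\{w+n:n\in N_-,\ |n|=\varepsilon\}.
\end{equation}

\begin{prop}\label{passage}
Suppose that Theorem \ref{ind} holds for the action of $H$ on $V'$. Then there are an elementary family $h=h_{n,\sigma}$ of paths in $H$, defined for $(n,\sigma)\in N\times\fz$ near $(0,\sigma_0)$, and a constant $C$ with the following properties, where $n(t):=h(t)e^{-t(\beta-\alpha)}n$.
\begin{enumerate}
\item $|n_-(0)|+|n_0(t)|+|n_+(t)|\leq C(|n|+|\sigma-\sigma_0|^{1/2})$ for all $t$, and $|n_-(t)|\to\infty$ if $n_-\neq0$.
\item If $|n_-(t)|\leq1$, then $d(g^\psi_{w+n,\sigma}(t),h(t)e^{-t\beta})\leq C$ for all $\psi\in\Psi$.
\item If $\sigma=\sigma_0$, then $d(h(t),1)\leq C\log(2+t)$.
\end{enumerate}
\end{prop}

To prove this, we construct potentials on $V'$ from those in $\Psi$. All constants and neighbourhoods below are independent of $\psi\in\Psi$. Let $V_0=\ker(\beta-\alpha)\subset V$, and write $\fp_\beta:=\fg_\beta\cap\fp=\fh_\fp\oplus\fq$ as an orthogonal sum. We make two observations.

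Firstly, $m_\psi(V_0)\subset\fp_\beta$. Indeed, $e^{is\beta}$ acts on $V_0$ by the scalar $e^{is\alpha}$, which does not change $m_\psi$ because $\psi$ is Hermitian if $\alpha\neq0$.

Secondly, $m(w)=\sigma_0+\beta$ is central in $\fg_\beta$ and orthogonal to $\fh$. For $\zeta_1,\zeta_2\in\fp_\beta$ it follows that
\[ |(\zeta_1+i\zeta_2)w|^2=|\zeta_1w|^2+|\zeta_2w|^2+(m(w),i[\zeta_1,\zeta_2])=|\zeta_1w|^2+|\zeta_2w|^2. \]
Hence the annihilator of $w$ in $\fg_\beta$ is $\fh$.

\begin{lemma}\label{centre}
For each $\psi\in\Psi$ there is an element $l\in G_\beta$ which commutes with $H$, is bounded independently of $\psi$ and satisfies $m_\psi(lw)=\sigma_0+\beta$. Moreover,
\begin{equation}\label{transverse}
|Zlw+lu|\geq c(|Z|+|u|)\qquad\text{for }Z\in\fq\oplus i\fq,\ u\in N_0.
\end{equation}
\end{lemma}
\begin{proof}
Let $M$ be the identity component of the centraliser of $H$ in $G_\beta$. Then $M=(M\cap K)\exp(\fc)$, where $\fc=(\fc\cap\fh_\fp)\oplus(\fc\cap\fq)$ is the space of $K_H$-invariants in $\fp_\beta$. On $M$ consider the function $F(g)=\psi(gw)-\ell_{m(w)}(g)$, where $\ell_{m(w)}$ is the homomorphism on $G_\beta$ defined by the central element $m(w)$. This function is invariant under $M\cap K$ on the left, and $F(e^\xi)$ does not depend on the component of $\xi$ in $\fc\cap\fh_\fp$.

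Let $0\ne\xi\in\fc\cap\fq$ have eigenvalues $r_j$ on $V$, and let $w_j$ be the corresponding components of $w$. As $|\xi w|\geq c|\xi|$, we have
\[ F(e^\xi)\geq\sum_j|w_j|^2(ce^{2r_j}-r_j)\geq\sum_j|w_j|^2|r_j|-C\geq\frac{|\xi w|^2}{\max_j|r_j|}-C\geq c|\xi|-C. \]
Since $F(1)\leq C$, the function $F$ attains its minimum at a bounded element $l$. There $m_\psi(lw)-m(w)$ is orthogonal to $\fc$. It also lies in $\fc$, because $lw\in V_0$ is fixed by $K_H$, and so it is zero.

If $Zlw+lu=0$, then $(\Ad_{l^{-1}}Z)w+u=0$. Thus $u=0$ and $Z\in\Ad_l\fh=\fh$, so $Z=0$. As $l$ lies in a compact subset of $M$, this gives (\ref{transverse}).
\end{proof}

For $\xi\in\fq$ and $u\in N_0$, put
\[ E(\xi,u)=\psi\big(e^\xi l(w+u)\big)-(\sigma+\beta,\xi). \]
When $u=0$ and $\sigma=\sigma_0$, this function of $\xi$ has a critical point at $0$, with Hessian at least $c$ by (\ref{convex}) and (\ref{transverse}). The derivatives of $E$ of each order are uniformly bounded on bounded sets. So for $(u,\sigma)$ in a fixed neighbourhood of $(0,\sigma_0)$, the implicit function theorem gives a unique small critical point $\xi(u)\in\fq$. Its derivatives of each order in $(u,\sigma)$ are uniformly bounded. We put
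\[ x(u)=e^{\xi(u)}l(w+u)\in V_0,\qquad\chi(u)=E(\xi(u),u), \]
suppressing $\psi$ and $\sigma$ from the notation. By uniqueness, $\xi$ and $x$ are $K_H$-equivariant and $\chi$ is $K_H$-invariant. Let $m_\chi(u)\in\fh_\fp$ be the moment map of $\chi$ for the action of $H$.

\begin{lemma}\label{reduced}
There are $r>0$ and an admissible set $\Psi'$ for the action of $H$ on $V'$ with the following property. For every $\psi\in\Psi$, every $\sigma$ near $\sigma_0$ and every small $z\in N_0^H$, there is $\psi'\in\Psi'$ such that $m_{\psi'}(u')=m_\chi(z+u')$ for all $u'\in V'$ with $|u'|<r$.
\end{lemma}
\begin{proof}
We first show that $\cL\chi_0(u)\geq c|u|^2$ when $\sigma=\sigma_0$; this is an infinitesimal form of Kiselman's minimum principle \cite{kiselman}. The map $Z(u)=d\xi_0(u)-i\,d\xi_0(iu)$ from $N_0$ to $\fq\oplus i\fq$ is complex linear. Extend $E(-,u)$ to $\fg_\beta$ by the same formula. By Lemma \ref{centre}, its derivative in the first variable still vanishes at $(0,0)$.

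Write $e^{Z(u)}=ke^{\tilde\xi}$ with $k\in K\cap G_\beta$ and $\tilde\xi\in\fp_\beta$. Then $\tilde\xi=d\xi_0(u)+O(|u|^2)=\xi(u)+O(|u|^2)$. As $\psi$ is $K$-invariant and $\ell_{m(w)}$ is a homomorphism vanishing at $k$,
\[ E(Z(u),u)=E(\tilde\xi,u)=\chi(u)+O(|u|^3). \]
Up to a linear function, the left hand side is the composite of $\psi$ with a holomorphic map. Hence $\cL\chi_0(u)=\cL\psi_{lw}(Z(u)lw+lu)\geq c|u|^2$ by (\ref{transverse}). By the bounds on derivatives, $\cL\chi_z(u)\geq c|u|^2$ for all small $z$ and $\sigma-\sigma_0$.

As $V'$ has no non-zero invariant vectors, Taylor's formula reads
\[ \chi(z+u')=\chi(z)+q(u')+\mathrm{Re}\,p(u')+R(u'). \]
Here $q$ is Hermitian with $q(u')\geq c|u'|^2$, the function $p$ is a holomorphic quadratic form, and $R$ vanishes to third order. Each term is $K_H$-invariant. Thus $p$ is $H$-invariant and does not contribute to the moment map. Choose a smooth radial function $\vartheta$ on $V'$ which has compact support and equals $1$ on the unit ball, and put $\psi'(u')=q(u')+\vartheta(u'/r)R(u')$. The Hessian of the second term is $O(r)$. So for a sufficiently small fixed $r$, these functions form an admissible set.
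\end{proof}

Let $\sigma'$ be the orthogonal projection of $\sigma+\beta$ to $\fh_\fp$. It is central in $\fh$, and it equals the projection of $\sigma-\sigma_0$. In particular, it does not depend on $\psi$. The next lemma measures the error made by lifting the flow of $\chi$ from $H$ to $G$. We put $D_\xi=\sum_{k\geq0}\ad_\xi^k/(k+1)!$, a self-adjoint operator, so that $(\frac{d}{dt}e^\xi)e^{-\xi}=D_\xi\dot\xi$.

\begin{lemma}\label{error}
For $(u,\sigma)$ near $(0,\sigma_0)$, let $\eta=m_\chi(u)-\sigma'$, $\xi=\xi(u)$, $\dot\xi=-d\xi_u(\eta u)$ and $x=x(u)$. Then
\[ \epsilon_0:=(D_\xi\dot\xi-\Ad_{e^\xi}\eta)_\fp+m_\psi(x)-\sigma-\beta \]
satisfies $|(\epsilon_0,\zeta)|\leq C\,|\eta u|\,|\zeta x|$ for all $\zeta\in\fp$.
\end{lemma}
\begin{proof}
Let $A=|\eta u|$ and $\gamma=m_\psi(x)-\sigma-\beta\in\fp_\beta$. Until the last paragraph, $q$ denotes an element of $\fq$ and $\zeta$ an element of $\fh_\fp$. We differentiate $E$ in each variable, using that $\xi$ is a critical point, that $\zeta$ kills $w$ and commutes with $l$, and that $\sigma+\beta$ commutes with $\xi$. This gives
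\begin{equation}\label{gamma}
(\gamma,D_\xi q)=0,\qquad(\gamma,\Ad_{e^\xi}\zeta)=(\eta,\zeta).
\end{equation}
Differentiating the equivariance of $\xi$ gives $[i\zeta,\xi]=d\xi_u(i\zeta u)$. Hence
\begin{equation}\label{bracket}
|[\xi,\zeta]|\leq C|\zeta u|,\qquad|[\xi,\eta]|+|\dot\xi|\leq CA.
\end{equation}
Let us call $\nu\in\fp_\beta$ \emph{small} if $|\nu|\leq CA$ and $|(\nu,\zeta)|\leq CA|\zeta u|$ for all $\zeta\in\fh_\fp$. We claim that each of the three terms in
\[ \epsilon_0=(D_\xi\dot\xi)_\fp-(\cosh\ad_\xi-1)\eta+(\gamma-\eta) \]
is small.

For the first, $\dot\xi\in\fq$ gives $(D_\xi\dot\xi,\zeta)=(\dot\xi,D_\xi\zeta-\zeta)$, and $|D_\xi\zeta-\zeta|\leq C|[\xi,\zeta]|$. For the second, put $S(X)=(\cosh X-1)/X^2$; then $((\cosh\ad_\xi-1)\eta,\zeta)=(S(\ad_\xi)[\xi,\eta],[\xi,\zeta])$. So both terms are small by (\ref{bracket}).

For $\nu=\gamma-\eta$, the equations (\ref{gamma}) give
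\[ (\nu,D_\xi q)=-(D_\xi\eta-\eta,q)=O(A|q|),\qquad(\nu,\Ad_{e^\xi}\zeta)=-((\cosh\ad_\xi-1)\eta,\zeta)=O(A|\zeta u|). \]
As $\xi$ is near $0$, the endomorphism $q+\zeta\mapsto(D_\xi q+\Ad_{e^\xi}\zeta)_\fp$ of $\fp_\beta$ is near the identity, and so $|\nu|\leq CA$. Then $(\nu,\zeta)=(\nu,\Ad_{e^\xi}\zeta)+O(|\nu|\,|[\xi,\zeta]|)=O(A|\zeta u|)$. This proves the claim, and therefore
\[ |(\epsilon_0,q+\zeta)|\leq CA(|q|+|\zeta u|). \]

Now consider the real linear map $(q,u_1)\mapsto iqx+dx_u(u_1)$ on $\fq\times N_0$. At $(u,\sigma)=(0,\sigma_0)$ its value is $(iq+d\xi_0(u_1))lw+lu_1$, which has norm at least $c(|q|+|u_1|)$ by (\ref{transverse}). Such a bound persists for $(u,\sigma)$ nearby. By equivariance $dx_u(i\zeta u)=i\zeta x$, so taking $u_1=i\zeta u$ gives $|q|+|\zeta u|\leq C|(q+\zeta)x|$. This proves the lemma for elements of $\fp_\beta$.

Finally, let $\zeta\in\fp$ be arbitrary and let $\zeta_\beta$ be its projection to $\fp_\beta$. Then $(\epsilon_0,\zeta)=(\epsilon_0,\zeta_\beta)$. Moreover $\zeta_\beta x$ is the component of $\zeta x$ in $V_0$, so $|\zeta_\beta x|\leq|\zeta x|$.
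\end{proof}

\begin{proof}[Proof of Proposition \ref{passage}]
Let $a'$ be the family given by Theorem \ref{ind} for $H$, $V'$ and $\Psi'$. Write $n_0=z+n'\in N_0^H\oplus V'$ and define $h_{n,\sigma}=a'_{n',\sigma'}$. If $\sigma=\sigma_0$, then $\sigma'=0$, and so iii) holds.

Given $\psi$, choose $\psi'$ as in Lemma \ref{reduced}, and let $\tilde h=g^{\psi'}_{n',\sigma'}$ be the corresponding flow in $H$ (always taken with $\alpha=0$). Then $\tilde hh^{-1}$ is bounded in $H$. Hence the components in $N_-$, $N_0$ and $N_+$ of $u(t):=\tilde h(t)e^{-t(\beta-\alpha)}n$ are comparable in norm to those of $n(t)$. By Theorem \ref{ind} ii),
\[ |u_0(t)|=|z+\tilde h(t)n'|\leq C(|n|+|\sigma-\sigma_0|^{1/2}). \]
We shrink the neighbourhood of $(0,\sigma_0)$ so that Lemmas \ref{reduced} and \ref{error} apply to $u_0(t)$ for all $t$. Then $\dot{\tilde h}\tilde h^{-1}=-\eta$, where $\eta=m_\chi(u_0)-\sigma'$, and $|\eta(t)|\leq C(|n|^2+|\sigma-\sigma_0|)$ by (\ref{energy}).

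Choose $\kappa>0$ such that the non-zero eigenvalues of $\beta-\alpha$ have absolute value at least $2\kappa$. Shrinking the neighbourhood again, we may assume that $\eta(t)$ has operator norm at most $\kappa$ on $V$. Then
\begin{equation}\label{hyperbolic}
|u_+(t)|\leq e^{-\kappa t}|n_+|,\qquad|u_-(t)|\leq e^{-\kappa(T-t)}|u_-(T)|\qquad(0\leq t\leq T).
\end{equation}
This proves i).

For ii), suppose that $|n_-(T)|\leq1$. By (\ref{hyperbolic}), the function $B=|u_+|+|u_-|$ is bounded on $[0,T]$ and has bounded integral there. We apply Lemma \ref{compare} to the point $w+n$ and the path
\[ y(t)=e^{\xi(u_0(t))}\,l\,\tilde h(t)\,e^{-t\beta}. \]
We have $X=x(u_0)+e^\xi l(u_++u_-)$ and $\dot yy^{-1}=D_\xi\dot\xi-\Ad_{e^\xi}\eta-\beta$. Thus $\epsilon=\epsilon_0+O(B)$. As $|\eta u_0|$ is bounded, Lemma \ref{error} gives
\[ |(\epsilon,\zeta)|\leq C|\eta u_0|\,|\zeta X|+CB|\zeta|. \]
By (\ref{energy}) for the flow $\tilde h$, we have $\int_0^\infty|\eta u_0|^2dt\leq C$. Therefore $d(g^\psi_{w+n,\sigma}(T),y(T))\leq C$. Since $y(T)$ is within bounded distance of $h(T)e^{-T\beta}$, this proves ii).
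\end{proof}

\subsection{Passing from one critical point to the next}

Let $\cN=\{v:0\in\overline{G\cdot v}\}$, the closed cone on which all homogeneous invariants of positive degree vanish. By (\ref{convex}), a zero of $m$ has minimal norm in its orbit. So $m$ has no zero in $\cN-\{0\}$, and $|m(x)|\geq c|x|^2$ on $\cN$.

It follows that $m$ is proper on each orbit closure (cf.\ \cite{sjamaar}). Indeed, if $x_k\in\overline{G\cdot v}$ tended to infinity with $m(x_k)$ bounded, then a limit point of $x_k/|x_k|$ would be a zero of $m$ in $\cN-\{0\}$.

\begin{defn}
Fix $\alpha$ and $\Psi$. A compact set $Q$ of pairs $(v,\sigma)$ is \emph{good} if on some semialgebraic neighbourhood of $Q$ (taken in $V\times\{0\}$ when $\alpha=\frac12$) there are an elementary family $a$, a definable function $T$ with values in $[0,\infty]$ and a constant $C$ such that
\[ d(g^\psi_{v,\sigma}(t),a_{v,\sigma}(t))\leq C\quad\text{and}\quad|e^{\alpha t}a_{v,\sigma}(t)v|\leq C \]
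for all $\psi\in\Psi$ and all finite $t\leq T(v,\sigma)$, and such that moreover:
\begin{enumerate}
\item if $\alpha=0$, then $T\equiv\infty$, and $d(a_{v,0}(t),1)\leq C\log(2+t)$ wherever $a_{v,0}$ is defined;
\item if $\alpha=\frac12$, then the end points $e^{T/2}a_{v,0}(T)v$ with $T<\infty$ lie in a compact subset of $V-\cN$.
\end{enumerate}
\end{defn}

\begin{prop}\label{good}
Suppose that Theorem \ref{ind} holds for all representations of dimension less than $\dim V$.
\begin{enumerate}
\item If $\alpha=0$, then every compact subset of
\[ \Omega=\{(v,\sigma):\sigma\text{ acts non-trivially on }V\}\cup\{(v,0):v\notin\cN\} \]
is good.
\item If $\alpha=\frac12$, then every compact subset of $(V-\{0\})\times\{0\}$ is good.
\end{enumerate}
\end{prop}
\begin{proof}
A compact set is good if each of its points is, as we see by taking a finite cover and making it disjoint. So we fix $\sigma_0$, which either is zero or acts non-trivially, and say that $v$ is good if $(v,\sigma_0)$ is. If $\alpha=\frac12$, then points outside $\cN$ are good, with $T=0$. If $e^{\alpha t_0}bv$ is good for some $b\in G$ and $t_0\geq0$, then so is $v$, by concatenating with the constant path $b$ on $[0,t_0]$. Moreover, the set of good points is open. Hence $v$ is good if its negative gradient flow line $x(t)$ for $f$ has a good accumulation point.

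If $\alpha=0$, then $x(t)$ is bounded, since $m$ is proper on $\overline{G\cdot v}$. It stays away from $0$ if $v\notin\cN$. If $\alpha=\frac12$ and $v\in\cN-\{0\}$, then $x(t)\in\cN$ and $\frac{d}{dt}|x|^2=|x|^2-2|m(x)|^2$, with $c|x|^2\leq|m(x)|\leq C|x|^2$. So again $x(t)$ is bounded and stays away from $0$. In every case which remains to be treated, $x(t)$ therefore accumulates at a critical point $w$ of $f$ with $f(w)\leq f(v)$, and $w\neq0$ if $\sigma_0=0$. We prove that all such critical points are good by induction on $f(w)$, using that a polynomial has finitely many critical values.

First we note that $\dim V'<\dim V$. If $w\neq0$, this is because $w$ is fixed by $H$. If $w=0$, then $\alpha=0$ and $\beta=-\sigma_0$ acts non-trivially, so $N_0\neq V$. Thus Proposition \ref{passage} applies.

The algebraic map $G\times N\ra V$ given by $(b,n)\mapsto b^{-1}(w+n)$ is a submersion at $(1,0)$. So near $w$ there are continuous semialgebraic maps $b(v)$ and $n(v)$ with $b(v)v=w+n(v)$, $b(w)=1$ and $n(w)=0$. Taking $n=n(v)$ in Proposition \ref{passage}, we put
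\begin{equation}\label{stretch}
a_{v,\sigma}(t)=h_{n,\sigma}(t)\,e^{-t\beta}\,b(v),\qquad T_1=\inf\{t:|n_-(t)|\geq\varepsilon\}\in[0,\infty].
\end{equation}
Then $a$ is elementary, $T_1$ is definable, and $e^{\alpha t}a(t)v=w+n(t)$. For $(v,\sigma)$ near $(w,\sigma_0)$ we have $|n_-(0)|<\varepsilon$. So for $t\leq T_1$ the point $w+n(t)$ is bounded, and $a(t)$ is within bounded distance of the flow by Proposition \ref{passage} and (\ref{restart}).

If $\alpha=0$ and $\sigma_0=0$, then $|\beta|^2=\langle\beta w,w\rangle=0$. So $N_-=0$ and $T_1=\infty$, and Proposition \ref{passage} iii) shows that $w$ is good.

In the other cases, every point of the compact (possibly empty) sphere $\Sigma_w$ is good, by (\ref{exit}), the first two paragraphs and the induction hypothesis. Here we use that $0\notin\Sigma_w$ if $\alpha=\frac12$, since then $w\perp N$. Let $a'$ be a family as in the definition on a neighbourhood $U'$ of $\Sigma_w\times\{\sigma_0\}$. If $T_1<\infty$, then $|n_-(T_1)|=\varepsilon$. So by Proposition \ref{passage} i), the pair $(w+n(T_1),\sigma)$ lies in $U'$ for all $(v,\sigma)$ sufficiently near $(w,\sigma_0)$. The concatenation of $a$ and $a'$ at time $T_1$ then shows that $w$ is good. The logarithmic bound is vacuous here when $\alpha=0$, as we can exclude $\sigma=0$ from the neighbourhood.
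\end{proof}

\subsection{The proof of Theorem \ref{ind}}

Suppose that the theorem holds in all dimensions less than $\dim V$. If $\tau\in\fz$ acts trivially on $V$, then $g^\psi_{v,\sigma+\tau}(t)=e^{t\tau}g^\psi_{v,\sigma}(t)$. So we may restrict $\sigma$ to the orthogonal complement $\fz_1$ of the space of such $\tau$. Every non-zero element of $\fz_1$ acts non-trivially. For $(v,\sigma)=(0,0)$ we take $a=1$; in particular, this settles the case $V=0$.

We enlarge $\Psi$ so that it is closed under $\psi\mapsto\psi_r$ for $0<r\leq1$. By (\ref{scale}) with $r^2=|v|^2+|\sigma|$, it suffices to construct $a$ on the set where $|v|^2+|\sigma|=1$. The part of this set where $|v|\leq\frac12$ is a compact subset of $\Omega$, and is covered by Proposition \ref{good} i). So let $\frac12\leq|v|\leq1$.

For $\psi\in\Psi$, let $q$ be the Hermitian part of its quadratic Taylor polynomial at $0$. These functions form an admissible set. The rest of that polynomial is the real part of a $G$-invariant quadratic form, and so
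\[ |m_\psi(x)-m_q(x)|\leq C|x|^3. \]
We apply Proposition \ref{good} ii) to the set of all $q$ and to the shell $\frac12\leq|v|\leq1$, and obtain $\hat a$ and $\hat T$. Put
\[ a(t)=\hat a_{v,0}\big(\log(1+t)\big),\qquad t_*=\min\big(e^{\hat T},|\sigma|^{-1}\big)-1\in[0,\infty]. \]
Let $y=g^q_{v,0}$ be the flow with $\alpha=0$. For $t\leq t_*$ we have
\[ d(y(t),a(t))\leq C,\qquad|y(t)v|\leq C(1+t)^{-1/2}. \]
Thus Lemma \ref{compare} applies to $y$ and $g^\psi_{v,\sigma}$ with $A=0$ and $B=|\sigma|+C(1+t)^{-3/2}$, and $\int_0^{t_*}B\,dt\leq C$. This proves i) and ii) for $t\leq t_*$. As $y$ has speed at most $C/(1+t)$, we also obtain iii) for $t\leq t_*$.

If $t_*<\infty$, put $r=(1+t_*)^{-1/2}$, $x=a(t_*)v/r$ and $\tilde\sigma=\sigma/r^2\in\fz_1$. Then $|x|\leq C$ and $|\tilde\sigma|\leq1$. By the definition of $t_*$, either $|\tilde\sigma|=1$ or $x$ lies in a fixed compact subset of $V-\cN$. Hence $(x,\tilde\sigma)$ lies in a fixed compact subset of $\Omega$, on which Proposition \ref{good} i) provides a family $a'$. By (\ref{scale}), the elementary family $a'_{x,\tilde\sigma}(r^2t)$ is within bounded distance of $g^\psi_{a(t_*)v,\sigma}(t)$ for all $\psi\in\Psi$ and $t\geq0$. Its concatenation with $a$ at time $t_*$ satisfies i), ii) and iii). This completes the proof of Theorems \ref{ind} and \ref{main}. \qed

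\begin{rmk}
An approximation which works for all Hermitian inner products cannot have error tending to zero. For the standard action of $\CC^*$ on $\CC$ we have $g_{v,0}(t)=(1+2|v|^2t)^{-1/2}$. If $v\neq0$, doubling the inner product on $\CC$ moves this path by a distance tending to $\frac12\log2$.
\end{rmk}

\section{Hesselink's stratification and degenerating families}\label{sec arcs}

We now let $\sigma$ correspond to a character $\rho$, and assume as in \cite{hoskins} that $|\lambda|^2\in\ZZ$ for all 1-PSs $\lambda$. We write $g_v=g_{v,\sigma}$ and $\mu=m-\sigma$.

\subsection{Adapted weights}

A point $v$ is semistable if $(\rho,\lambda)\geq0$ for all 1-PSs $\lambda$ such that $\lim_{t\to0}\lambda(t)v$ exists. Otherwise, a 1-PS is adapted to $v$ if it minimises $(\rho,\lambda)/|\lambda|$ among these. We say that $\beta\in\fp$ is \emph{adapted} to $v$ if either $v$ is semistable and $\beta=0$, or $\beta=-(\sigma,\lambda)\lambda/|\lambda|^2$ for an adapted 1-PS $\lambda\in\fp$. In both cases $(\sigma,\beta)=-|\beta|^2$. The orbit $K\cdot\beta$ is the \emph{index} of $v$, and the Hesselink strata are the $G$-invariant sets of points with a given index. We use the following results from \cite{hoskins} $\S$2.3 and $\S$4; the convergence of the flow is due to \cite{hw,sjamaar}.

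\begin{thm}[Hoskins]\label{hoskins}
There are finitely many indices, and they are rational. Moreover:
\begin{enumerate}
\item The flow line $g_v(t)v$ converges to a critical point $w$ of $|\mu|^2$, and $K\cdot\mu(w)$ is the index of $v$. In particular, the index has norm at most $|\mu(v)|$.
\item If $K\cdot\beta$ is an index, then $\beta$ is adapted to $v$ if and only if $v_0=\lim_{t\to\infty}e^{-t\beta}v$ exists and the flow of $v_0$, for the action of $G_\beta$ on $V^\beta=\ker\beta$ with shift $\sigma+\beta$, converges to a zero of $\mu-\beta$. This is an open condition on $v_0\in V^\beta$.
\end{enumerate}
\end{thm}

By i), when $\alpha=0$ and $\sigma_0=\sigma$, the directions $\beta$ of the successive pieces (\ref{stretch}) are Hesselink indices. We now determine which of them occur along an arc.

\subsection{The chain of an arc}

Let $\cO$ be the ring of convergent Puiseux series in $s$ with non-negative exponents, which we evaluate at small $s\geq0$. An \emph{arc} is an element of $V(\cO)$. We write $\Lambda=\log(1/s)$ and $s^{\beta}=e^{-\Lambda\beta}$.

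\begin{defn}
A \emph{chain} for an arc $v$ consists of arcs $v=v_0,\dots,v_r$, elements $b_0,\dots,b_r\in G(\cO)$, weights $\beta_0,\dots,\beta_r\in\fp$ and positive rational numbers $\tau_0,\dots,\tau_{r-1}$ such that
\begin{enumerate}
\item $\beta_j$ is adapted to $(b_jv_j)(0)$, and $|\beta_0|>\dots>|\beta_r|$;
\item $v_{j+1}=s^{\tau_j\beta_j}b_jv_j$ for $j<r$;
\item $b_rv_r$ has no component in the negative eigenspaces of $\beta_r$.
\end{enumerate}
We put $\tau_r=\infty$ and $t_j=(\tau_0+\dots+\tau_{j-1})\Lambda$, and define
\[ p_s(t)=e^{-(t-t_j)\beta_j}\,b_j\,s^{\tau_{j-1}\beta_{j-1}}b_{j-1}\cdots s^{\tau_0\beta_0}b_0\qquad\text{for }t_j\leq t<t_{j+1}. \]
\end{defn}

For representations of a quiver, the indices correspond to Harder--Narasimhan types by \cite{hoskins} $\S$5. Each step then modifies the family along the Harder--Narasimhan filtration of its special fibre.

\begin{thm}\label{arcs}
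Every arc $v$ has a chain. For any chain there is a constant $C$ such that, for all sufficiently small $s>0$:
\begin{enumerate}
\item $d(g_{v(s)}(t),p_s(t))\leq C\log(2+t)$ for all $t\geq0$;
\item for $t_j<t<t_{j+1}$,
\[ \dist\big(\mu(g_{v(s)}(t)v(s)),\,K\cdot\beta_j\big)^2\leq\frac{C\log(2+t)}{\min(t-t_j,\ t_{j+1}-t)}. \]
\end{enumerate}
In particular, $r$, the indices $K\cdot\beta_j$ and the numbers $\tau_j$ depend only on the arc.
\end{thm}

For a constant arc we have $r=0$, and ii) says that each Hesselink stratum is contained in the Morse stratum with the same index.

\begin{proof}
We first construct a chain. Let $w$ be the limit of the flow of $v(0)$, and use the notation of $\S$\ref{sec crit} with $\alpha=0$ and $\sigma_0=\sigma$. By (\ref{exit}) and Theorem \ref{hoskins} ii), there is $\delta\in(0,\varepsilon]$ such that, for $n\in N$ with $|n_0|,|n_+|\leq\delta$, we have $|\mu(w+n)|<|\beta|$ if $|n_-|=\varepsilon$, while $\beta$ is adapted to $w+n$ if $n_-=0$. We deduce:
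\begin{quote}
$(*)$ If $n_-\neq0$, and either $|n|\leq\delta$, or $|n_0|\leq\delta$ and $n_+=0$, then the index of $w+n$ has norm less than $|\beta|$.
\end{quote}
Indeed, we can act by $e^{-t\beta}$, with $t\geq0$ in the first case, to arrange that $|n_-|=\varepsilon$, and then use Theorem \ref{hoskins} i).

The orbit of $v(0)$ comes arbitrarily close to $w$. So a local holomorphic section of $G\times N\ra V$ gives $b_0\in G(\cO)$ with $b_0v=w+n(s)$, where $n\in N(\cO)$ and $|n(0)|\leq\delta$. As $v(0)$ has index $K\cdot\beta$, we see from $(*)$ that $n_-(0)=0$. Thus $\beta_0:=\beta$ is adapted to $(b_0v)(0)$. If $n_-(s)\equiv0$, we stop. Otherwise, let $\tau_0$ be the largest number for which $s^{\tau_0\beta}n_-(s)$ is bounded as $s\to0$; it is positive and rational. The arc $v_1=s^{\tau_0\beta}b_0v$ has special point $w+n_0(0)+n'$ with $0\neq n'\in N_-$. By $(*)$, its index has smaller norm. We repeat the construction with $v_1$, and it terminates as there are finitely many indices.

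To prove i), consider any chain and fix $j$. Write $\beta=\beta_j$ and $\tau=\tau_j$, and decompose $x=b_jv_j=x_-+x_0+x_+$ according to the sign of the eigenvalues of $\beta$. Let $h_s(t)$ be the lifted flow of $x_0(s)$ for the action of $G_\beta$ on $V^\beta$ with shift $\sigma+\beta$. By Theorem \ref{hoskins} ii), the flow of $x_0(0)$ converges to a zero of $\mu-\beta$. So a fixed element of $G_\beta$ moves $x_0(s)$, for all small $s$, into the neighbourhood of this zero where Proposition \ref{passage} applies. There $N_\pm=0$, and we obtain
\[ d(h_s(t),1)\leq C\log(2+t),\qquad|h_s(t)x_0(s)|\leq C. \]
Let $y(t)=h_s(t)e^{-t\beta}$. Its error in the sense of Lemma \ref{compare} is $\epsilon=m(yx)-m(yx_0)$. For some $\kappa>0$ and all $t\leq\tau\Lambda$,
\[ |y(t)x_+|\leq C(2+t)^Ce^{-\kappa t},\qquad|y(t)x_-|\leq C(2+t)^Ce^{-\kappa(\tau\Lambda-t)}. \]
The second estimate holds because $s^{\tau\beta}x_-$ is bounded if $\tau<\infty$, and $x_-=0$ if $\tau=\infty$. If $C_1$ is a sufficiently large constant, then both quantities are bounded and have bounded integral on $[0,T]$, where $T=\tau\Lambda-C_1\log\Lambda$. By Lemma \ref{compare},
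\[ d(g_{x(s)}(t),e^{-t\beta})\leq C\log(2+t) \]
for $t\leq T$. Both paths have bounded speed, so this extends to $t\leq\tau\Lambda$ with a larger constant. Now i) follows by induction on $j$, using (\ref{restart}) and the fact that the $b_j(s)$ are bounded.

To prove ii), put $\Delta=\min(t-t_j,t_{j+1}-t)$ and $E=\log(2+t)$, and write $g=g_{v(s)}$ and $\mu_t=\mu(g(t)v(s))$. As $\mu_t$ is bounded, we may assume that $E\leq\Delta$. The path $Kg$ is the negative gradient flow of the convex function $\Phi(g)=\frac12|gv(s)|^2-\ell_\sigma(g)$ on $K\backslash G$. The first term of $\Phi$ is bounded along the flow by (\ref{bounded}), and the second is Lipschitz. So i) and the equation $(\sigma,\beta)=-|\beta|^2$ give
\[ \Phi(g(t\pm\Delta))-\Phi(g(t))=\mp\Delta|\beta|^2+O(E). \]
As $\frac{d}{dt}\Phi(g)=-|\mu_t|^2$ and $|\mu_t|$ is non-increasing, the formula for $t-\Delta$ implies that $|\mu_t|^2\leq|\beta|^2+O(E/\Delta)$.

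Now write $Kg(t+\Delta)=Ke^{-\Delta\zeta}g(t)$ with $\zeta\in\fp$. By convexity $\Phi(g(t+\Delta))-\Phi(g(t))\geq-\Delta(\mu_t,\zeta)$, and so $(\mu_t,\zeta)\geq|\beta|^2-O(E/\Delta)$. The Weyl chamber valued distance on a symmetric space is 1-Lipschitz in each variable (see \cite{klm}), so i) gives $\dist(\zeta,K\cdot\beta)=O(E/\Delta)$. Therefore
\[ |\mu_t-\zeta|^2=|\mu_t|^2+|\zeta|^2-2(\mu_t,\zeta)\leq CE/\Delta, \]
which proves ii). The last statement follows from ii) by taking $t$ to be a fixed multiple of $\Lambda$ and letting $s\to0$.
\end{proof}

\begin{ex}\label{example}
Let $G=(\CC^*)^2$ act on $\CC^2$ with weights $(0,1)$ and $(1,1)$. We take the standard inner products, $\sigma=(1,0)$ and the arc $v(s)=(1,s)$. Its chain has $\beta_0=(-1,0)$, $\tau_0=1$ and $\beta_1=(-\frac12,\frac12)$. Writing $g_{v(s)}=e^\xi$, the flow is
\[ \dot\xi_1=1-s^2e^{2(\xi_1+\xi_2)},\qquad\dot\xi_2=-e^{2\xi_2}-s^2e^{2(\xi_1+\xi_2)}. \]
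Define $T$ by $se^T=(1+T)^{1/2}$, so that $T=\Lambda+\frac12\log\Lambda+o(1)$. We apply Lemma \ref{compare} to the path $(t,-\frac12\log(1+2t))$ for $t\leq T$, and afterwards to a line with velocity $-\beta_1$ on which $s^2e^{2(\xi_1+\xi_2)}=\frac12$. This gives
\[ \xi(t)=\big(\theta,\,-\tfrac12\log(1+\theta)\big)+\max(t-T,0)\,\big(\tfrac12,-\tfrac12\big)+O(1),\qquad\theta=\min(t,T), \]
uniformly in $t\geq0$ and small $s>0$. This is an approximation of the kind given by Theorem \ref{main}. For fixed $s$ it reduces to $\xi(t)=-t\beta_1+O_s(1)$, which does not detect the corner at time $T$. At time $t=\Lambda$ the flow is at distance $\frac12\log\Lambda+O(1)$ from $p_s(t)$. Hence the logarithm in Theorem \ref{arcs} i) cannot be removed, and truncated logarithms are needed to reach the bounded error of Theorem \ref{main}.
\end{ex}

\end{document}
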